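\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\title[A Short Proof of No Gelation for the BME]{A Short Proof of No Gelation and Global Existence for the Boltzmann Equation with Mass Exchange}
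\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Luo and Liu on global existence and absence of gelation for the spatially homogeneous Boltzmann equation with cutoff hard potentials and regularly varying mass-exchange rates. The equation is tested with the bounded function $R(1-e^{-m/R})$, whose collision increment is a difference of two products. The particles that have not yet collided supply enough dissipation to absorb the production at large mass. This bounds the mass tail, up to an error $O(1/R)$, by its initial value, and shows that every solution obeying the mass and energy inequalities conserves mass. A cancellation between gain and loss on superlevel sets gives weak compactness directly in $L^1$. No dyadic decomposition of collisions, small-mass bootstrap, or measure-valued solution is needed.
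\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In a system of particles that pass mass to one another, each interaction may conserve mass while the system as a whole loses it to infinite size in finite time. This loss is known as \emph{gelation}. For Smoluchowski's equation it occurs for a large class of kernels of homogeneity greater than one \cite{EMP02}, and sufficiently strong fragmentation prevents it \cite{dC95,ELMP03}.

The Boltzmann equation with mass exchange (BME) of Degond and Liu \cite{DL25} contains both effects, since a collision can make two masses either more or less equal. For continuous masses, Luo and Liu \cite{LL26a} proved global existence when the exchange rate is bounded, and local existence under a higher-moment assumption when it grows linearly. In \cite{LL26b} they proved global existence without gelation for regularly varying rates of at most linear growth, assuming only finite particle number, mass, and energy.

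The mechanism found in \cite{LL26b} is that a large particle is broken up by a reservoir of bounded-mass partners faster than it is fed by other large particles. Their proof populates the reservoir by a bootstrap at $m=0$. It then builds a weight from dyadic hinges with regularized coefficients, sorts collisions into four classes, and compares two of these classes shell by shell. The solution is first obtained as a measure, and its singular part is excluded afterwards. The approximate solutions come from the existence theory of \cite{LL26a}.

We keep this mechanism and prove the same theorem, including the existence of the approximate solutions, from three observations.

First, the collision frequency of a particle is at most a constant times $w=1+m+m|v|^2$. Hence $f(t)\geq e^{-Cwt}f_0$, and the particles that have not yet collided already form a reservoir. Because this lower bound is a fixed density, it also gives the velocity dependence that the dissipation needs.

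Second, the function $\beta(m)=R(1-e^{-m/R})$ satisfies
\[
 R\,\Delta\beta=\beta(m')\beta(m_1')-\beta(m)\beta(m_1).
\]
For a fixed heavier partner, the production is then of order $\beta(m)^{1+\gamma}$ and the dissipation is of order $\beta(m)^2$, with the same prefactor. Since $\gamma<1$, dissipation wins above a threshold that does not depend on $R$. The superlinear weight is obtained afterwards by adding up the resulting estimates.

Third, the gain generated by the large values of $f$ is offset by their loss, except in a layer between two levels. Averaging over many disjoint layers gives uniform integrability from the physical moments alone. One compactness statement then constructs both the cutoff solutions and their limit.

Several ingredients have earlier sources. The test functions $1-e^{-m/R}$ define the Bernstein transform, used for coagulation by Menon and Pego \cite{MP04}; see \cite{LvR15} for the Laplace transform in a no-gelation problem. Our increment bound is an inequality of Povzner type \cite{Pov62}. Its use to show that a collision invariant cannot decrease parallels the treatment of the classical energy in \cite{Lu99,MW99}. The Duhamel lower bound is classical (see, for example, \cite{PW97}), as is Wild's iteration \cite{Wil51}. Entropy-free weak compactness for the BME, based on removing the collisions with a degenerate Jacobian, appears in \cite{LL26a}, where it takes two bootstraps. Our superlevel cancellation is a quantitative counterpart of the argument that removes the singular part in \cite{LL26b}. No result of \cite{LL26a,LL26b} is used below.

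Section~\ref{sec:model} states the model and the theorem. Section~\ref{sec:approx} treats the collision operator, bounded kernels, and the reservoir. Section~\ref{sec:nogel} proves the mass estimate, and Section~\ref{sec:limit} proves compactness and concludes.

\section{Model, Hypotheses, and Main Result}\label{sec:model}

\subsection{Collision rule}
Let $d\geq1$ and $X=(0,\infty)\times\R^d$, with points $x=(m,v)$ and $dx=dm\,dv$. To a pair $(x,x_1)$ we associate
\[
 S=m+m_1,\quad \theta=\frac mS,\quad V=\theta v+(1-\theta)v_1,\quad u=v-v_1,\quad E=\frac{mm_1}{S}|u|^2 .
\]
For $\alpha\in(0,1)$ and $\omega\in\Sph$, put $R_\omega=I-2\,\omega\otimes\omega$ and $s=\bigl(\theta(1-\theta)/(\alpha(1-\alpha))\bigr)^{1/2}$. The collision produces
\begin{equation}\label{eq:rule}
 x'=\bigl(\alpha S,\ V+(1-\alpha)sR_\omega u\bigr),\qquad
 x_1'=\bigl((1-\alpha)S,\ V-\alpha sR_\omega u\bigr).
\end{equation}
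Write $\Delta\psi=\psi(x')+\psi(x_1')-\psi(x)-\psi(x_1)$. Both before and after the collision, the total mass is $S$ and the sum of the two values of $m|v|^2$ is $S|V|^2+E$. Thus $\Delta\psi=0$ for $\psi=1$, $m$, and $m|v|^2$. The integrals of a density $h$ against these three functions are denoted by $M_0(h)$, $M_1(h)$, and $M_2(h)$. We also set
\[
 w(x)=1+m+m|v|^2,\qquad w_1=w(x_1),\qquad \norm h_w=\int_Xw|h|,\qquad L^1_w=L^1(X;w\,dx).
\]

\subsection{Assumptions}
The hypotheses are those of \cite{LL26b}.

\textbf{(H) Cutoff hard potentials.} The collision kernel is $E^\gamma b(\xi)$, where $0<\gamma<1$ and $b:[-1,1]\to[0,\infty)$ is measurable, with $\norm b_{L^1}:=\int_{\Sph}b(e\cdot\omega)\,d\omega<\infty$ for $e\in\Sph$. We fix a Borel version of $b$.

\textbf{(RV) Exchange rate.} The rate is $a(m,m_1,\alpha)=\lambda(m,m_1)g(\alpha)$. Here $g\in C([0,1])$ is a probability density with $g(\alpha)=g(1-\alpha)$, and $\lambda$ is continuous, positive, and symmetric. For a continuous $\kappa:(0,\infty)\to(0,\infty)$, positive constants $\lambda_\pm,\kappa_+$, and some $p\in[0,1]$,
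\[
 \lambda_-\kappa(S)\leq\lambda(m,m_1)\leq\lambda_+\kappa(S),\qquad
 \kappa(S)\leq\kappa_+(1+S),\qquad
 \lim_{S\to\infty}\frac{\kappa(\zeta S)}{\kappa(S)}=\zeta^p\quad(\zeta>0).
\]

\textbf{(I) Initial datum.} We have $f_0\geq0$ and $W:=\norm{f_0}_w<\infty$.

\smallskip
By the uniform convergence theorem \cite[Theorem~1.5.2]{BGT87}, the limit in (RV) is uniform for $\zeta\in[1,2]$. Hence there is $m_0$ such that
\begin{equation}\label{eq:doubling}
 \tfrac12\lambda_-\kappa(m)\leq\lambda(m,m_1)\leq3\lambda_+\kappa(m)
 \qquad\text{if } m\geq m_0\text{ and }m_1\leq m.
\end{equation}

\subsection{Main result}
Fix a continuous nonincreasing $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define
\[
 K_N(x,x_1)=\chi(S/N)\,\lambda(m,m_1)E^\gamma,\qquad 1\leq N\leq\infty,
\]
so that $K_\infty=\lambda E^\gamma$. By a \emph{kernel} we mean any symmetric Borel function $K$ on $X^2$ with $0\leq K\leq K_\infty$. Its collision form is
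\begin{equation}\label{eq:form}
 \mathcal Q_K(h,h)[\psi]=\frac12\int_{X^2}K\av{\Delta\psi}\,h\otimes h,\qquad
 \av F=\int_0^1\!\!\int_{\Sph}F\,g(\alpha)\,b\Bigl(\frac u{|u|}\cdot\omega\Bigr)d\omega\,d\alpha .
\end{equation}
The value of $u/|u|$ at $u=0$ is irrelevant, since $K$ vanishes there. The kernel $K_\infty$ gives the BME, and $K_N$ with $N<\infty$ gives the mass-cutoff equation of \cite{LL26b}.

\begin{definition}[Solutions]\label{def:sol}
A \emph{global integral weak solution} for the kernel $K$ is a nonnegative $f\in C([0,\infty);L^1(X))\cap L^\infty_{\rm loc}(0,\infty;L^1_w)$ with the following properties. For almost every $t$, the form $\psi\mapsto\mathcal Q_K(f(t),f(t))[\psi]$ on $L^\infty(X)$ has a density $\mathbf Q_K(f(t),f(t))\in L^1(X)$. This density is Bochner integrable on bounded time intervals, and
\begin{equation}\label{eq:bochner}
 f(t)=f_0+\int_0^t\mathbf Q_K(f(\tau),f(\tau))\,d\tau\qquad(t\geq0).
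\end{equation}
We call $f$ a \emph{$K$-solution} if, in addition, $M_i(f(t))\leq M_i(f_0)$ for $i=1,2$ and all $t\geq0$.
\end{definition}

\begin{theorem}[Global existence and no gelation]\label{thm:main}
Assume \textup{(H)}, \textup{(RV)}, and \textup{(I)}. For every $N\in[1,\infty]$ there exists a $K_N$-solution $f_N$. Any such solution satisfies
\begin{equation}\label{eq:class}
 f_N\in W^{1,\infty}(0,\infty;L^1(X))\cap L^\infty(0,\infty;L^1_w),\qquad
 \mathbf Q_{K_N}(f_N,f_N)\in L^\infty(0,\infty;L^1(X)),
\end{equation}
and, for all $t\geq0$,
\begin{equation}\label{eq:moments}
 M_0(f_N(t))=M_0(f_0),\qquad M_1(f_N(t))=M_1(f_0),\qquad M_2(f_N(t))\leq M_2(f_0).
\end{equation}
There is a continuous convex $\Phi:[0,\infty)\to[0,\infty)$, depending only on $f_0$, with $\int_X\Phi(m)f_0<\infty$ and $\Phi(m)/m\to\infty$ as $m\to\infty$, such that for any choice of the $f_N$ and every $T>0$,
\begin{gather}
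 \sup_{1\leq N\leq\infty}\ \sup_{0\leq t\leq T}\int_X\Phi(m)f_N(t,x)\,dx<\infty,\label{eq:Phi}\\
 \lim_{R\to\infty}\ \sup_{1\leq N\leq\infty}\ \sup_{0\leq t\leq T}\int_{\{m>R\}}mf_N(t,x)\,dx=0.\label{eq:tail}
\end{gather}
In particular, $f=f_\infty$ is a global integral weak solution of the BME without gelation.
\end{theorem}

\begin{remark}[Relation to the original statement]
The approximations in \cite{LL26b} are $K_N$-solutions, so Theorem~\ref{thm:main} contains every assertion of \cite[Theorem~2.2]{LL26b}. It adds that the conclusions hold for all $K_\infty$-solutions, however they are constructed. Regular variation enters only through \eqref{eq:doubling}.
\end{remark}

If $f_0=0$ or $\norm b_{L^1}=0$, the only solution is $f(t)=f_0$. Proposition~\ref{prop:mass} is then trivial, and the theorem follows from the proof of Corollary~\ref{cor:Phi}. We therefore assume $f_0\neq0$ and, after moving a constant from $b$ to $\lambda$, that $\norm b_{L^1}=1$. Then $\av\cdot$ is a probability average.

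\section{Approximate Solutions and the Reservoir}\label{sec:approx}

\subsection{The collision operator and bounded kernels}
We have $E\leq m|v|^2+m_1|v_1|^2$ and $SE\leq2mm_1(|v|^2+|v_1|^2)$, so $(1+S)(1+E)\leq2ww_1$. With $A=2\lambda_+\kappa_+$, every kernel therefore obeys
\begin{equation}\label{eq:rate}
 K\leq\lambda E^\gamma\leq\lambda(1+E)\leq Aww_1 .
\end{equation}
For nonnegative $h,\tilde h\in L^1_w$, define the collision frequency and the gain measure by
\[
 \nu_{\tilde h}(x)=\int_XK\tilde h(x_1)\,dx_1\leq Aw(x)\norm{\tilde h}_w,\qquad
 Q^+(h,\tilde h)(U)=\int_{X^2}K\av{\one_U(x')}\,h\otimes\tilde h .
\]
The total mass of $Q^+(h,\tilde h)$ is $\int_X\nu_{\tilde h}h$. The natural reference measure and reference density are
\[
 d\sigma=m^{d/2}\,dx,\qquad \varpi=m^{d/2}/w .
\]

\begin{lemma}[Gain on small sets]\label{lem:gain}
For every $\eta>0$ there is $C_\eta$, independent of the kernel, such that, if $0\leq h\leq j\varpi$ for a constant $j$, then
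\begin{equation}\label{eq:gain}
 Q^+(h,\tilde h)(U)\leq A\norm{\tilde h}_w\bigl(\eta\norm h_w+C_\eta\,j\,\sigma(U)\bigr)
\end{equation}
for every Borel set $U\subset X$. Moreover, $Q^+(h,\tilde h)$ has a density in $L^1(X)$ for all nonnegative $h,\tilde h\in L^1_w$.
\end{lemma}

\begin{proof}
Call a collision good if $\alpha\geq\varepsilon$, $|\alpha+\theta-1|\geq\varepsilon$, and $b(u\cdot\omega/|u|)\leq1/\varepsilon$. For each pair $(x,x_1)$, the other collisions have probability at most
\[
 3\varepsilon\norm g_\infty+\int_{\{b(e\cdot\omega)>1/\varepsilon\}}b(e\cdot\omega)\,d\omega .
\]
Choose $\varepsilon$ so that this is at most $\eta$. By \eqref{eq:rate}, these collisions contribute at most $A\eta\norm h_w\norm{\tilde h}_w$.

For the good collisions, fix $(x_1,\alpha,\omega)$ and use the coordinates $(m,y)$ with $y=\sqrt m\,v$, in which $d\sigma=dm\,dy$. By \eqref{eq:rule}, $m'=\alpha(m+m_1)$, and for fixed $m$ the map $y\mapsto y'=\sqrt{m'}\,v'$ is affine with linear part
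\[
 \sqrt{\alpha\theta}\,I+\sqrt{(1-\alpha)(1-\theta)}\,R_\omega .
\]
Its eigenvalues are among the two numbers $\sqrt{\alpha\theta}\pm\sqrt{(1-\alpha)(1-\theta)}$. These lie in $[-1,1]$ and have product $\alpha+\theta-1$, so each has modulus at least $\varepsilon$ for a good collision. Changing variables first in $y$ and then in $m$, we get
\[
 \sigma\{x:\ \text{the collision is good and }x'\in U\}\leq\varepsilon^{-d-1}\sigma(U).
\]
On good collisions, $Kh\,gb\leq Ajw_1m^{d/2}\norm g_\infty/\varepsilon$. Integration in $x$, and then in $(x_1,\alpha,\omega)$, gives \eqref{eq:gain} with $C_\eta=|\Sph|\norm g_\infty\varepsilon^{-d-2}$.

For general $h$ and a null set $U$, apply \eqref{eq:gain} to $\min\{h,j\varpi\}$. Letting $\eta\to0$ and then $j\to\infty$ gives $Q^+(h,\tilde h)(U)=0$.
\end{proof}

The substitution $(x,x_1,\alpha,\omega)\mapsto(x_1,x,1-\alpha,-\omega)$ exchanges $x'$ and $x_1'$ and preserves the weight in \eqref{eq:form}. Hence, for $0\leq h\in L^1_w$, the collision form has the density
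\begin{equation}\label{eq:Q}
 \mathbf Q_K(h,h)=Q^+(h,h)-\nu_hh,\qquad \norm{\mathbf Q_K(h,h)}_{L^1}\leq2A\norm h_w^2 .
\end{equation}
Testing \eqref{eq:bochner} with $1$ shows that $M_0$ is conserved. Thus every $K$-solution satisfies
\begin{equation}\label{eq:basic}
 \norm{f(t)}_w\leq W,\qquad \nu_{f(t)}\leq AWw,\qquad \norm{\partial_tf(t)}_{L^1}\leq2AW^2 ,
\end{equation}
the last bound for almost every $t$. By \eqref{eq:bochner} and Fubini's theorem, $f$ has a jointly measurable version that is locally absolutely continuous in $t$ for almost every $x$, with $\partial_tf=Q^+(f,f)-\nu_ff$ almost everywhere. We always use this version.

\begin{proposition}[Bounded kernels]\label{prop:bounded}
For every bounded kernel $K$ there exists a $K$-solution.
\end{proposition}

\begin{proof}
Let $c=(1+\sup K)M_0(f_0)$. Let $\mathcal C$ be the set of $h\geq0$ with $M_0(h)=M_0(f_0)$ and $M_i(h)\leq M_i(f_0)$ for $i=1,2$. This set is convex and, by Fatou's lemma, closed in $L^1(X)$.

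For $h\in\mathcal C$, put $P(h)=h+c^{-1}\mathbf Q_K(h,h)$. Then $P(h)\geq0$, because $\nu_h\leq c$. Since $K$ is bounded and $w(x')\leq w+w_1$, the three collision invariants are integrable against both gain and loss, so $P(h)$ has the same moments $M_0,M_1,M_2$ as $h$. Thus $P$ maps $\mathcal C$ to itself. By bilinearity, $\norm{P(h)-P(\tilde h)}_{L^1}\leq5\norm{h-\tilde h}_{L^1}$ on $\mathcal C$. Consequently,
\[
 f\longmapsto e^{-ct}f_0+\int_0^tce^{-c(t-\tau)}P(f(\tau))\,d\tau
\]
maps $C([0,\infty);\mathcal C)$ to itself, and is a contraction for the complete metric $\sup_te^{-5ct}\norm{f(t)-\tilde f(t)}_{L^1}$. Its fixed point satisfies $\partial_tf=c(P(f)-f)=\mathbf Q_K(f,f)$.
\end{proof}

\subsection{The reservoir of uncollided particles}
Fix $\ell>0$ with $\int_{\{m\leq\ell\}}f_0>0$.

\begin{lemma}[Collision rate with the reservoir]\label{lem:reservoir}
For every $T>0$ there is $c_T>0$ such that, for every kernel $K$ and every $K$-solution $f$,
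\[
 \int_{\{m_1\leq\ell\}}E^\gamma f(t,x_1)\,dx_1\geq c_T(1+|v|)^{2\gamma}
 \qquad(0\leq t\leq T,\ m\geq\ell,\ v\in\R^d).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $\partial_tf\geq-AWwf$, so $f(t)\geq e^{-AWTw}f_0$ on $[0,T]$. Also $E\geq m_1|u|^2/2$ when $m_1\leq m$. The integral is therefore at least $(1+|v|)^{2\gamma}J(v)$, where
\[
 J(v)=\int_{\{m_1\leq\ell\}}\Bigl(\frac{m_1|v-v_1|^2}{2(1+|v|)^2}\Bigr)^{\gamma}e^{-AWTw_1}f_0(x_1)\,dx_1 .
\]
Since $|v-v_1|\leq(1+|v|)(1+|v_1|)$, the integrand is at most $w_1f_0(x_1)$. Hence $J$ is continuous and has a positive limit as $|v|\to\infty$. It is positive at each $v$, because $\{v_1=v\}$ is a null set. Take $c_T=\inf J$.
\end{proof}

\section{Uniform No-Gelation Estimate}\label{sec:nogel}

For $R>0$, set
\[
 \beta_R(m)=R(1-e^{-m/R}),\qquad \phi_R(m)=m-\beta_R(m).
\]
The function $\beta_R$ is increasing and concave, with $0\leq\beta_R(m)\leq\min\{m,R\}$. This section proves the following estimate and derives its consequences.

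\begin{proposition}[Truncated mass estimate]\label{prop:mass}
For every $T>0$ there is $C_T<\infty$ such that, for all $N\in[1,\infty]$, all $K_N$-solutions $f$, all $R>0$, and all $t\in[0,T]$,
\begin{equation}\label{eq:mass}
 \int_X\beta_R(m)f(t)\geq\int_X\beta_R(m)f_0-\frac{C_T}R .
\end{equation}
\end{proposition}

\subsection{The signed increment and its absorption}
Write $\beta=\beta_R$ and $G=\int_0^1\alpha(1-\alpha)g(\alpha)\,d\alpha\in(0,1/4]$.

\begin{lemma}[Factorized increment]\label{lem:increment}
For every incoming pair,
\[
 -R\av{\Delta\beta}\leq\beta(m)\bigl[\beta(m_1)-G\beta(m)\bigr].
\]
\end{lemma}

\begin{proof}
Expanding the exponentials gives $\beta(m)+\beta(m_1)=\beta(S)+\beta(m)\beta(m_1)/R$. The outgoing masses have the same sum $S$, so
\[
 -R\,\Delta\beta=\beta(m)\beta(m_1)-\beta(\alpha S)\beta((1-\alpha)S).
\]
By concavity, the last product is at least $\alpha(1-\alpha)\beta(S)^2\geq\alpha(1-\alpha)\beta(m)^2$. Now average in $\alpha$.
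\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Fix $t\in[0,T]$ and write $f=f(t)$. By symmetry, we may restrict \eqref{eq:form} to $\{m_1\leq m\}$ and drop the factor $1/2$. Lemma~\ref{lem:increment} then gives
\begin{equation}\label{eq:I}
 -R\,\mathcal Q_{K_N}(f,f)[\beta]\leq\int_X\beta(m)I(x)f(x)\,dx,
\end{equation}
where
\[
 I(x)=\int_{\{m_1\leq m\}}K_N\bigl[\beta(m_1)-G\beta(m)\bigr]f(x_1)\,dx_1 .
\]
Choose $L$, independently of $N$, $R$, and $f$, so that
\begin{equation}\label{eq:L}
 L\geq\max\{m_0,\,2\ell/G\},\qquad \tfrac14\lambda_-Gc_TL^{1-\gamma}\geq6\lambda_+W .
\end{equation}
This is possible because $\gamma<1$. We claim that $I(x)\leq0$ whenever $\beta(m)\geq L$. For such $x$ we have $m\geq L$, so \eqref{eq:doubling} and Lemma~\ref{lem:reservoir} apply. Put $\Lambda=\chi((m+\ell)/N)\,\kappa(m)$.

\step{Step 1: partners with $m_1\leq\ell$.}
Here $\beta(m_1)\leq\ell\leq G\beta(m)/2$. Since $\chi$ is nonincreasing, \eqref{eq:doubling} gives $K_N\geq\frac12\lambda_-\Lambda E^\gamma$. By Lemma~\ref{lem:reservoir}, these partners contribute to $I(x)$ at most
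\[
 -\tfrac14\lambda_-Gc_T\,\Lambda(1+|v|)^{2\gamma}\beta(m).
\]

\step{Step 2: partners with $\ell<m_1\leq m$.}
Here $K_N\leq3\lambda_+\Lambda E^\gamma$, for the same reasons. Since $E\leq m_1|u|^2$ and $\beta(m_1)\leq m_1^{1-\gamma}\beta(m)^\gamma$,
\[
 E^\gamma\beta(m_1)\leq m_1|u|^{2\gamma}\beta(m)^\gamma\leq2w_1(1+|v|)^{2\gamma}\beta(m)^\gamma .
\]
Dropping the negative term, we see that these partners contribute at most
\[
 6\lambda_+W\,\Lambda(1+|v|)^{2\gamma}\beta(m)^\gamma .
\]
By \eqref{eq:L}, the two contributions have a nonpositive sum. This proves the claim.

\step{Step 3: conclusion.}
If $\beta(m)<L$, then $\beta(m)I(x)\leq L^2\nu_f(x)$. So the right side of \eqref{eq:I} is at most $AW^2L^2$, by \eqref{eq:basic}. Testing \eqref{eq:bochner} with the bounded function $\beta$ gives \eqref{eq:mass} with $C_T=AW^2L^2T$.
\end{proof}

\subsection{Mass conservation and the superlinear weight}

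\begin{corollary}[No gelation]\label{cor:Phi}
For every $N\in[1,\infty]$, every $K_N$-solution conserves $M_1$. Moreover, \eqref{eq:tail} holds, and \eqref{eq:Phi} holds for a function $\Phi$ as in Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The function $\phi_R$ is convex, and $0\leq\phi_R(m)\leq\min\{m,m^2/(2R)\}$. By dominated convergence, $\delta(R):=\int_X\phi_R(m)f_0\to0$ as $R\to\infty$. For $t\leq T$, \eqref{eq:mass} gives
\[
 M_1(f_N(t))\geq M_1(f_0)-\delta(R)-C_T/R .
\]
Letting $R\to\infty$ proves conservation of mass. Subtracting \eqref{eq:mass} from this conservation law, we obtain
\begin{equation}\label{eq:phiR}
 \int_X\phi_R(m)f_N(t)\leq\delta(R)+C_T/R .
\end{equation}
Since $m\leq2\phi_R(m)$ for $m>2R$, this proves \eqref{eq:tail}.

Choose $R_k\geq2^k$ with $\delta(R_k)\leq2^{-k}$, and set $\Phi=\sum_{k\geq1}\phi_{R_k}$. The choice depends only on $f_0$. The series converges locally uniformly, so $\Phi$ is continuous, convex, and nonnegative. Each ratio $\phi_{R_k}(m)/m$ tends to $1$ as $m\to\infty$, so $\Phi(m)/m\to\infty$. Finally, $\int_X\Phi(m)f_0\leq1$, and summing \eqref{eq:phiR} gives $\int_X\Phi(m)f_N(t)\leq1+C_T$.
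\end{proof}

\section{Weak Compactness and Global Existence}\label{sec:limit}

\subsection{Uniform integrability}
We use the Dunford--Pettis theorem \cite{DU77} in the following form. A family of nonnegative $L^1$ functions is relatively weakly sequentially compact if, for every $\varepsilon>0$, there is $0\leq F\in L^1$ such that $\int(h-F)_+\leq\varepsilon$ for all members $h$. Indeed, such a family is bounded, uniformly integrable, and tight.

\begin{proposition}[Weak compactness]\label{prop:compact}
For all $T,\varepsilon>0$ there is $0\leq F\in L^1(X)$ such that
\[
 \int_X(f(t)-F)_+\leq\varepsilon
\]
for every kernel $K$, every $K$-solution $f$, and every $t\in[0,T]$.
\end{proposition}

\begin{proof}
Let $0<j<k$ and $U=\{f(t)>k\varpi\}$. Then $\sigma(U)=\int_Uw\varpi\leq W/k$. Split the first argument of $Q^+(f,f)$ at the level $j\varpi$. The upper part produces a gain of total mass $\int_{\{f>j\varpi\}}\nu_ff$, and Lemma~\ref{lem:gain} applies to the lower part. By the chain rule and \eqref{eq:basic}, for almost every $t$,
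\begin{align*}
 \frac d{dt}\int_X(f-k\varpi)_+
 &=\int_UQ^+(f,f)-\int_U\nu_ff\\
 &\leq\int_UQ^+(f\one_{\{f\leq j\varpi\}},f)+\int_{\{f>j\varpi\}}\nu_ff-\int_{\{f>k\varpi\}}\nu_ff\\
 &\leq AW^2\Bigl(\eta+C_\eta\frac jk\Bigr)+AW\int_{\{j\varpi<f\leq k\varpi\}}wf .
\end{align*}
Take $(j,k)=(\rho^i,\rho^{i+1})$ for $i=1,\dots,n$, where $\rho>1$. The $n$ layers in the last integral are disjoint, so their integrals add up to at most $W$. Integrating in time and averaging over $i$, we find
\[
 \int_X(f(t)-\rho^{n+1}\varpi)_+\leq\int_X(f_0-\rho\varpi)_++AW^2T\Bigl(\eta+\frac{C_\eta}\rho+\frac1n\Bigr).
\]
Choose $\eta$ and $n$, and then $\rho$, to make the right side at most $\varepsilon/2$. Since $\int_{\{w>2W/\varepsilon\}}f(t)\leq\varepsilon/2$, the function $F=\rho^{n+1}\varpi\one_{\{w\leq2W/\varepsilon\}}$ gives the required bound. It is integrable, because $\varpi\,dx\leq dm\,dy$ and $w=1+m+|y|^2$ in the coordinates $y=\sqrt m\,v$.
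\end{proof}

\subsection{Identification of the limit}
Let $\Omega_R=\{(x,x_1):S\leq R,\ E\leq R\}$. Every kernel is bounded on $\Omega_R$.

\begin{proposition}[Passage to the limit]\label{prop:limit}
Let $K$ and $K^{(n)}$ be kernels such that, for each $R$, we have $K^{(n)}=K$ on $\Omega_R$ for all large $n$. Let $f^{(n)}$ be $K^{(n)}$-solutions such that, for each $t\geq0$,
\begin{equation}\label{eq:ratetail}
 \lim_{R\to\infty}\sup_n\int_{\{S>R\}}K^{(n)}f^{(n)}(t)\otimes f^{(n)}(t)=0 .
\end{equation}
Then a subsequence of $f^{(n)}$ converges weakly in $L^1(X)$, at every time, to a $K$-solution.
\end{proposition}

\begin{proof}
\step{Step 1: extraction.}
By Proposition~\ref{prop:compact} and a diagonal argument, a subsequence converges weakly at all rational times. The uniform Lipschitz bound from \eqref{eq:basic} extends this to $f^{(n)}(t)\rightharpoonup f(t)$ for every $t$. The limit is nonnegative and Lipschitz in $L^1(X)$. Testing with $\min\{m,R\}$ and $\min\{m|v|^2,R\}$ shows that it inherits the moment inequalities.

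Fix $t$ and omit it from the notation. With $F$ as in Proposition~\ref{prop:compact},
\[
 \int_{X^2}\bigl(f^{(n)}\otimes f^{(n)}-F\otimes F\bigr)_+\leq2W\varepsilon .
\]
So the products are relatively weakly compact in $L^1(X^2)$. Testing with indicators of rectangles identifies the only possible limit, and hence $f^{(n)}\otimes f^{(n)}\rightharpoonup f\otimes f$.

\step{Step 2: the collision form.}
Let $\psi$ be bounded and Borel. The function $K\av{\Delta\psi}\one_{\Omega_R}$ is bounded, so the part of the collision form over $\Omega_R$ converges by Step~1. By \eqref{eq:rate},
\[
 \int_{\{E>R\}}K^{(n)}f^{(n)}\otimes f^{(n)}\leq AW^2R^{\gamma-1}.
\]
Together with \eqref{eq:ratetail}, this shows that the part outside $\Omega_R$ tends to zero as $R\to\infty$, uniformly in $n$. The same holds for $f$, since $Kf\otimes f$ is integrable. Therefore
\[
 \mathbf Q_{K^{(n)}}(f^{(n)}(t),f^{(n)}(t))\rightharpoonup\mathbf Q_K(f(t),f(t))
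 \qquad\text{in }L^1(X),\text{ for every }t .
\]

\step{Step 3: the integral equation.}
The last limit is weakly measurable in $t$ and takes values in a separable space, so it is strongly measurable by Pettis's theorem \cite{DU77}. All these densities have norm at most $2AW^2$, by \eqref{eq:Q}. Test \eqref{eq:bochner} for $f^{(n)}$ with $\psi$ and use dominated convergence in time. Since $\psi$ is arbitrary, $f$ satisfies \eqref{eq:bochner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N<\infty$. Proposition~\ref{prop:bounded} gives solutions for the kernels $K^{(n)}=\min\{K_N,n\}$. These kernels vanish for $S\geq2N$, so \eqref{eq:ratetail} is automatic, and Proposition~\ref{prop:limit} gives a $K_N$-solution $f_N$.

Next, let $N\to\infty$ through the integers. We have $K_N=K_\infty$ on $\Omega_R$ when $N\geq R$. For $R\geq2$,
\[
 \lambda\one_{\{S>R\}}\leq\tfrac32A\bigl(m\one_{\{m>R/2\}}+m_1\one_{\{m_1>R/2\}}\bigr).
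\]
H\"older's inequality, applied to $\lambda E^\gamma=\lambda^{1-\gamma}(\lambda E)^\gamma$, and \eqref{eq:rate} now give
\[
 \int_{\{S>R\}}K_N\,f_N(t)\otimes f_N(t)
 \leq\Bigl(3AW\int_{\{m>R/2\}}mf_N(t)\Bigr)^{1-\gamma}(AW^2)^\gamma .
\]
By Corollary~\ref{cor:Phi}, the right side tends to zero as $R\to\infty$, uniformly in $N$. Proposition~\ref{prop:limit} thus gives a $K_\infty$-solution $f_\infty$.

For any $K_N$-solution with $1\leq N\leq\infty$, \eqref{eq:class} follows from \eqref{eq:Q} and \eqref{eq:basic}. Conservation of $M_0$ was noted before \eqref{eq:basic}, and the energy inequality is part of Definition~\ref{def:sol}. Corollary~\ref{cor:Phi} completes \eqref{eq:moments} and gives \eqref{eq:Phi} and \eqref{eq:tail}.
\end{proof}

\end{document}
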